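\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{satz}{Theorem}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{corollary}[satz]{Corollary}
\newtheorem{remark}[satz]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\G{\mathcal{G}}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On short cycles of the discrete exponential map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
Let $N_g(k)$ be the number of fixed points of the $k$th iterate of the map
$x\mapsto g^x \bmod p$ on $\{1,\dots,p-1\}$.
We prove that $N_g(4)\le \frac{23}{24}p+O_g(1)$ for every integer $g\ge 2$.
This answers a question of Glebsky and Shparlinski, who asked for a nontrivial
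estimate of $N_g(4)$.
For shorter cycles we obtain power savings that are uniform in $g$, namely,
$N_g(2)\ll p^{2/3}$ and $N_g(3)\ll p^{17/18}$.
As an application, the congruence $x^x\equiv y^y \pmod p$ has at most
$p^{5/3+o(1)}$ solutions with $1\le x,y<p$.
}

\section{Introduction}
\label{sec:introduction}

Let $p$ be a prime and let $g$ be an integer not divisible by $p$.
The {\it discrete exponential map} sends $\{1,\dots,p-1\}$ to itself by the rule
\begin{equation}\label{def:f}
    f(x)\equiv g^x \pmod p\,,\qquad 1\le f(x)\le p-1\,.
\end{equation}
Its iterates $f^k$ are used in pseudorandom number generators, so one would like
to know that short cycles are rare. Put
\[
    N_g(k):=|\{1\le x\le p-1 ~:~ f^k(x)=x\}|\,.
\]
For a random map the expected number of such points is bounded in terms of $k$;
see \cite{HM} for heuristics of this kind.
The proven bounds are much weaker. The difficulty is that the value $f(x)$ is a
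residue modulo $p$, while at the next step it serves as an exponent, that is,
as a residue modulo $p-1$.

Glebsky and Shparlinski \cite{GS} proved that
\begin{equation}\label{f:GS}
    N_g(1)\le \sqrt{2p}+\frac12\,,\qquad
    N_g(2)\ll_g \frac{p}{\log p}\,,\qquad
    N_g(3)\le \frac34\, p+O_g(1)\,.
\end{equation}
Their method stops at $k=3$, and they raised the following question.

\bigskip

{\bf Problem.} {\it Find a nontrivial upper bound for $N_g(4)$.}

\bigskip

Helfgott and Juschenko \cite{HJ} improved the last estimate in \eqref{f:GS} to
$N_g(3)=o(p)$ for fixed $g$. They also explained why length four is different.
The rule
\begin{equation}\label{f:local}
    f(x+1)\equiv g f(x) \pmod p
\end{equation}
connects cycles of length $k$ with the Higman group on $k$ generators.
For $g=2$ this group is trivial if $k\le3$ and infinite if $k\ge 4$.
Building on \cite{HJ} and \cite{Glebsky}, Kassabov, Kuperberg and Riley \cite{KKR}
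showed that for $g\ge3$ there are permutations of order dividing four which obey
\eqref{f:local} at all but $o(p)$ points.
Thus the Problem cannot be solved by knowing only that \eqref{f:local} holds almost
everywhere. As far as we know, no bound $N_g(4)\le (1-c)p$ with $c>0$ has been
proved, even for $g=2$. Our first result gives such a bound.

\begin{theorem}\label{t:four}
    Let $g\ge 2$ be an integer. Then for all primes $p\nmid g$ one has
\[
    N_g(4)\le \frac{23}{24}\,p+O_g(1)\,.
\]
\end{theorem}

For $k=2,3$ the estimates of \cite{GS} and \cite{HJ} depend on $g$ and do not save
a power of $p$. We remove both defects.

\begin{theorem}\label{t:two_three}
    For all primes $p$ and all $g\in\F_p^*$ one has
\[
    N_g(2)\ll p^{2/3} \qquad\mbox{and}\qquad N_g(3)\ll p^{17/18}\,,
\]
    where the implied constants are absolute.
\end{theorem}

Our starting point is an idea from Shkredov's paper \cite{Shkredov} on the
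multiplicative Chung--Diaconis--Graham process, which has its roots in the work of
Elekes \cite{Elekes}. Suppose that the variables of an equation range over sets
that hardly change after multiplication by a geometric progression.
Then the progression moves the solutions onto many different lines, and an incidence
theorem bounds their number. It is also observed in \cite{Shkredov} that the map $f$
fits this scheme, since it converts one half of the affine group (translations)
into the other (dilations).

We apply this idea to {\it pairs} of periodic points.
If two points differ by a fixed amount, then their images under $f$ have a fixed
ratio, and the pair of their images under $f^2$ lies in a fixed subset of
$\F_p^*\times\F_p^*$ with bounded multiplicative doubling.
This subset is a two--dimensional geometric progression, and it takes the place of
the Cartesian products of \cite{Shkredov}.
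On a cycle of length two or three the same pairs can be placed on a line or on a
curve of small degree, and Theorem \ref{t:two_three} follows.

For length four we enlarge the affine group to $\mathrm{PGL}_2(\F_p)$.
If $g$ is a primitive root, then $f^2$ converts the shift by $(p-1)/2$ into the
inversion $x\mapsto g/x$. Modulo $p$ this shift is a translation by $\pm1/2$.
Inversions and translations satisfy a relation in $\mathrm{PGL}_2$.
We carry this relation along the cycle, which replaces each inversion with a power
map, and then a comparison of degrees shows that the new relation holds at only
$O_g(1)$ points.

The bound for cycles of length two is closely tied to the self--power map
$x\mapsto x^x \bmod p$. Let
\[
    M(p):=|\{1\le x,y\le p-1 ~:~ x^x\equiv y^y \pmod p\}|\,.
\]
Balog, Broughan and Shparlinski \cite{BBS} proved that $M(p)\le p^{48/25+o(1)}$ and
that each value is taken at most $p^{12/13+o(1)}$ times.
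Cilleruelo and Garaev \cite{CG} obtained $M(p)\le p^{23/12+o(1)}$.
These are the best general bounds known to us.

\begin{theorem}\label{t:self}
    One has $M(p)\le p^{5/3+o(1)}$. In particular, for every $a$ the congruence
    $x^x\equiv a\pmod p$ has at most $p^{5/6+o(1)}$ solutions with $1\le x\le p-1$.
\end{theorem}

We do not prove that $N_g(4)=o(p)$, and we have no result for cycles of length
five or more.

\section{Definitions and preliminaries}
\label{sec:preliminaries}

We put $I=\{1,\dots,p-1\}$ and identify $I$ with $\F_p^*$.
An element of $I$ that appears in an exponent is always regarded as an integer.
Congruences without a stated modulus are modulo $p$.
The symbols $\ll$, $\gg$ and $O(\cdot)$ involve absolute constants unless a subscript
indicates otherwise, and $\tau(m)$ is the number of divisors of $m$.
Pairs in $\F_p^*\times\F_p^*$ are multiplied coordinatewise, and
$\G\G=\{hh' : h,h'\in\G\}$.

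Let $E_k=\{x\in I : f^k(x)=x\}$, so that $N_g(k)=|E_k|$.
The map $f$ permutes $E_k$. Hence $E_k$ is contained in the subgroup generated by
$g$, and
\begin{equation}\label{f:ord}
    N_g(k)\le \mathrm{ord}(g)\,,
\end{equation}
where $\mathrm{ord}(g)$ is the order of $g$ in $\F_p^*$.

Two identities will be used throughout. If $x,x+a\in I$, then
\begin{equation}\label{f:rule1}
    f(x+a)\equiv g^a f(x)\,.
\end{equation}
If $u,u'\in I$ and $t,t',j$ are integers with $t'u'-tu=jp$, then $g^p\equiv g$ gives
\begin{equation}\label{f:rule2}
    f(u')^{t'}\equiv g^{j} f(u)^{t}\,.
\end{equation}
Identities of this kind already underlie the arguments of \cite{GS} and \cite{HJ}.

We need the Szemer\'edi--Trotter theorem for prime fields in the form proved by Lewko
\cite[Theorem 1]{Lewko}. A similar estimate was found independently by Miao and
Xie \cite{MX}.

\begin{theorem}\label{t:ST}
    The number of incidences between $m$ points and $n$ distinct lines in $\F_p^2$
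    is at most
\[
    3(mn)^{2/3}+m+n+\frac{mn}{p}\,.
\]
\end{theorem}

We also use B\'ezout's inequality \cite{Fulton}: over an algebraically closed field,
the number of isolated solutions of a system of polynomial equations is at most the
product of their degrees. In particular, two distinct irreducible plane curves of
degree at most $T$ have at most $T^2$ common points.

\section{The proofs of the main results}
\label{sec:proof}

We begin with a counting statement for sets of small multiplicative doubling in the
plane.

\begin{proposition}\label{p:counting}
    Let $\G\subseteq \F_p^*\times\F_p^*$ be a nonempty set with $|\G\G|\le 16|\G|$,
    and let $a,c\in\F_p^*$.\\
    $1)$ The line $X'-X=a$ contains $O(|\G|^{1/3}+|\G|/p)$ points $(X,X')\in\G$.\\
    $2)$ Let $t\neq t'$ be coprime integers with $1\le t,t'\le T<p$. Then the curve
\begin{equation}\label{f:curve}
    (X'-a)^{t'}=c\,(X-a)^{t}
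\end{equation}
    contains $O(T|\G|^{1/2})$ points of $\G$.
\end{proposition}
\begin{proof}
In both parts let $S$ be the set of points to be counted and put $R=|S|$.
For every $h=(h_1,h_2)\in\G$ the set $hS$ lies in $\G\G$ and has $R$ elements.

In the first part $hS$ lies on the line $X'/h_2-X/h_1=a$. Since $a\neq0$, different
$h$ give different lines. Theorem \ref{t:ST}, applied to these lines and to the point
set $\G\G$, yields
\[
    R|\G|\ll |\G|^{4/3}+|\G|+\frac{|\G|^2}{p}\,.
\]
This proves the first claim.

For the second part put $F(X,X')=(X'-a)^{t'}-c(X-a)^t$.
This polynomial is absolutely irreducible because $t$ and $t'$ are coprime.
The set $hS$ lies on the irreducible curve $F(X/h_1,X'/h_2)=0$, and we claim that
different $h$ give different curves. It is enough to show that an identity
\[
    F(X/h_1,X'/h_2)=\mu F(X,X')
\]
with $h_1,h_2,\mu\in\F_p^*$ forces $h_1=h_2=1$.
By symmetry we may assume that $t'\ge2$.
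The coefficients of $(X')^{t'}$ and $(X')^{t'-1}$ in $F$ are nonzero, and comparing
them gives $h_2^{-t'}=\mu=h_2^{1-t'}$. Hence $h_2=\mu=1$.
The coefficient of $X$ in $F$ is nonzero as well, and it gives $h_1=1$.

By B\'ezout's inequality $|hS\cap h'S|\le T^2$ for $h\neq h'$.
Therefore the Cauchy--Schwarz inequality implies
\[
    (R|\G|)^2\le |\G\G|\sum_{h,h'\in\G}|hS\cap h'S|
    \le 16|\G|\,\bigl(R|\G|+T^2|\G|^2\bigr)\,.
\]
Thus $R^2\le 16R+16T^2|\G|$, which is the required bound.
\end{proof}

The next lemma describes the sets to which the proposition will be applied.
For $\la\in\F_p^*$ and a subgroup $\Lambda$ of $\Z^2$ put
\[
    \Lambda_\la=\{(y,y')\in\Z^2 ~:~ y'\equiv \la y\}\,,\qquad
    \G(\Lambda)=\{(g^y,g^{y'}) ~:~ (y,y')\in\Lambda\cap[-p,p]^2\}\,.
\]
We abbreviate $\G(\Lambda_\la)$ to $\G_\la$. By definition,
\begin{equation}\label{f:in_G}
    y,y'\in I,\quad y'\equiv\la y \qquad\Longrightarrow\qquad (f(y),f(y'))\in\G_\la\,.
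\end{equation}

\begin{lemma}\label{l:doubling}
    Let $\Lambda$ be a subgroup of $\Lambda_\la$ and let $\G=\G(\Lambda)$.
    Then $|\G|\ll p$ and $|\G\G|\le 16|\G|$.
\end{lemma}
\begin{proof}
For each of the $2p+1$ values of $y$ there are at most three values of $y'$, so
$|\G|\ll p$.
The set $\G\G$ is contained in the image of $\Lambda\cap[-2p,2p]^2$ under the
homomorphism $(y,y')\mapsto(g^y,g^{y'})$.
Cover $[-2p,2p]^2$ by $16$ squares of side $p$.
Two points of $\Lambda$ in the same square differ by an element of
$\Lambda\cap[-p,p]^2$. Hence the image of each square lies in a single multiplicative
translate of $\G$.
\end{proof}

We can now treat cycles of length two and three.

\bigskip

\noindent{\bf Proof of Theorem \ref{t:two_three}.}
Let $k=2$ and fix an integer $a$ with $0<|a|<p$.
Suppose that $x,x+a\in E_2$ and put $y=f(x)$, $y'=f(x+a)$.
By \eqref{f:rule1} we have $y'\equiv \la y$ with $\la=g^a$.
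Since $x=f(y)$ and $x+a=f(y')$, formula \eqref{f:in_G} shows that
$(x,x+a)\in\G_\la$. This point also lies on the line $X'-X=a$.
By Lemma \ref{l:doubling} and the first part of Proposition \ref{p:counting},
\begin{equation}\label{f:Sidon}
    |\{x\in E_2 ~:~ x+a\in E_2\}|\ll p^{1/3}\,.
\end{equation}
Summing over $a$, we get $|E_2|(|E_2|-1)\ll p^{4/3}$, and so $N_g(2)\ll p^{2/3}$.

Now let $k=3$. Put $n=|E_3|$ and $K=p/n$.
We may assume that $p$ is large and $K\le p^{1/18}$, since otherwise there is nothing
to prove. There is an integer $a$ with $0<|a|<p$ for which the set
\[
    A=\{x\in E_3 ~:~ x+a\in E_3\}
\]
satisfies $|A|\ge n(n-1)/(2p)\gg p/K^2$.

First we find many pairs in $A$ that lie on a curve of small degree.
We use the pigeonhole principle to make a ratio small; a similar device is used for
sparse equations in \cite{CFKLLS}.
Let $U=f^2(A)$, so that $|U|=|A|$, and let $T=\lceil 2p/|A|\rceil$.
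Then $T\ll K^2$ and, in particular, $T<p$.
Writing $tU$ for the dilate of $U$ in $\F_p^*$ and using the Cauchy--Schwarz
inequality, we obtain
\[
    \sum_{1\le t,t'\le T}|tU\cap t'U|\ge \frac{T^2|A|^2}{p}\ge 2T|A|\,.
\]
The terms with $t=t'$ contribute $T|A|$. Hence there are $t\neq t'$ in $[1,T]$ with
\[
    |tU\cap t'U|\ge \frac{|A|^2}{2p}\gg \frac{p}{K^4}\,.
\]
After dividing by their greatest common divisor, we may assume that $t$ and $t'$ are
coprime. Thus there are $\gg p/K^4$ pairs $(x,x')\in A\times A$ for which the points
\[
    y=f(x)\,,\quad y'=f(x')\,,\quad u=f(y)\,,\quad u'=f(y')
\]
satisfy $t'u'\equiv tu$.

For each of these pairs $t'u'-tu=jp$ with $|j|<T$. Also $g^{y'-y}\equiv t/t'$, so the
integer $y'-y\in(-p,p)$ belongs to a fixed class modulo $\mathrm{ord}(g)$.
By \eqref{f:ord} it takes $O(K)$ values. Fixing the most popular values of $j$ and of
$b=y'-y$, we retain
\[
    \gg \frac{p}{K^4\cdot T\cdot K}\gg \frac{p}{K^7}
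\]
pairs. Since $f(u)=x$ and $f(u')=x'$, identity \eqref{f:rule2} gives
\begin{equation}\label{f:on_curve}
    (x')^{t'}\equiv g^j x^t\,.
\end{equation}

Next we translate the pairs. The points $X=x+a$ and $X'=x'+a$ belong to $E_3$, and by
\eqref{f:rule1}
\[
    f(X')-f(X)\equiv g^a(y'-y)= g^a b\,.
\]
Therefore the integer $f(X')-f(X)$ takes at most two values. We keep at least half of
the pairs and assume that it has a fixed value $b'$.
Then $f^2(X')\equiv\la f^2(X)$ with $\la=g^{b'}$, again by \eqref{f:rule1}.
As $f^3(X)=X$ and $f^3(X')=X'$, formula \eqref{f:in_G} shows that $(X,X')\in\G_\la$.
On the other hand, by \eqref{f:on_curve} the point $(X,X')$ lies on curve
\eqref{f:curve} with $c=g^j$.
Lemma \ref{l:doubling} and the second part of Proposition \ref{p:counting} now give
\[
    \frac{p}{K^7}\ll T\sqrt p\ll K^2\sqrt p\,.
\]
Hence $K\gg p^{1/18}$, that is, $N_g(3)\ll p^{17/18}$.
\hfill$\Box$

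\begin{remark}
    If $g$ is a primitive root, then $y'-y$ takes at most two values, and the proof
    gives $N_g(3)\ll p^{15/16}$.
    Theorem \ref{t:ST} was needed only for $k=2$. If one replaces it with the
    Cauchy--Schwarz argument from the second part of Proposition \ref{p:counting},
    then one still obtains $N_g(2)\ll p^{3/4}$.
\end{remark}

We turn to cycles of length four. Two lemmas are needed. The first one says that on
periodic points an inversion looks like a translation by $\pm1/2$.

\begin{lemma}\label{l:inversion}
    Let $p$ be odd and let $g$ be a primitive root. If $P,P'\in E_4$ and
    $PP'\equiv g$, then
\[
    2\bigl(f^2(P')-f^2(P)\bigr)\equiv\pm1\,.
\]
\end{lemma}
\begin{proof}
Put $u=f^2(P)$, $w=f(u)$, and define $u',w'$ in the same way from $P'$.
Then $P=f(w)$ and $P'=f(w')$, so $w+w'\equiv1\pmod{p-1}$.
Since $2\le w+w'\le 2p-2$, it follows that $w+w'=p$.
Hence $g^{u'-u}\equiv-1$, and therefore $u'-u=\pm(p-1)/2$.
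\end{proof}

The second lemma says that a translation by $\pm\la/2$ looks like a power map whose
exponent grows rapidly with $\la$.

\begin{lemma}\label{l:power}
    Let $p$ be odd, let $g\ge2$ be an integer that is a primitive root modulo $p$,
    and let $\la$ be an integer with $1\le\la<p$. Suppose that $Q,Q'\in E_4$ and
\[
    2\bigl(f^2(Q')-f^2(Q)\bigr)\equiv\pm\la\,.
\]
    Then there are integers $n,l$ and a sign $\eps$ with
    $\bigl||n|-\la/2\bigr|\le1$ and $|l|\le g^{|n|}+1$ such that
\begin{equation}\label{f:power}
    Q'\equiv g^{l}\,Q^{\,\eps g^{n}} \quad\mbox{if } n\ge0\,,
    \qquad\qquad
    Q\equiv g^{l}\,(Q')^{\,\eps g^{-n}} \quad\mbox{if } n<0\,.
\end{equation}
\end{lemma}
\begin{proof}
Put $v=f^2(Q)$, $w=f(v)$, and define $v',w'$ in the same way from $Q'$.
Then $Q=f(w)$ and $Q'=f(w')$.
We have $2(v'-v)=\pm\la+jp$ with $|j|\le2$. Hence
\[
    v'-v=n+j\,\frac{p-1}{2}\,,\qquad\mbox{where}\quad n=\frac{\pm\la+j}{2}\in\Z\,.
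\]
It follows that $w'\equiv\eps g^n w$ with $\eps=(-1)^j$.
If $n\ge0$, then $w'-\eps g^nw=lp$ for an integer $l$ with $|l|\le g^n+1$, and
\eqref{f:rule2} gives the first congruence in \eqref{f:power}.
If $n<0$, then we exchange the roles of $w$ and $w'$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:four}.}
We may assume that $p$ is large in terms of $g$.
If $g$ is not a primitive root, then $N_g(4)\le(p-1)/2$ by \eqref{f:ord}.
So let $g$ be a primitive root; then $f$ is a permutation of $I$.

We start with a relation in $\mathrm{PGL}_2$. Put
\[
    (a_1,\dots,a_6)=(2g,\,-1,\,2g+1,\,-2g,\,1,\,-2g-1)
\]
and define fractional linear functions of $x$ by
\[
    P_1=x\,,\qquad P'_i=\frac{g}{P_i}\,,\qquad P_{i+1}=P'_i+a_i\qquad(1\le i\le 6)\,.
\]
A direct computation gives
\[
    P_2=\frac{g(2x+1)}{x}\,,\qquad
    P_3=-\frac{x+1}{2x+1}\,,\qquad
    P_4=\frac{x+g+1}{x+1}\,,
\]
\[
    P_5=-\frac{g(x+2g+1)}{x+g+1}\,,\qquad
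    P_6=\frac{g}{x+2g+1}\,,\qquad
    P_7=x\,.
\]
Thus the sequence closes up. The partial sums $s_i=a_1+\dots+a_{i-1}$ are
\[
    (s_1,\dots,s_7)=(0,\,2g,\,2g-1,\,4g,\,2g,\,2g+1,\,0)\,.
\]
Two features of this list matter: $s_7=s_1$, and the maximum is attained only once.
From now on indices are taken modulo $6$. Define positive integers
\[
    b_i=g^{s_i}\,,\qquad \la_i=g^{b_i}\,.
\]
They depend only on $g$, so all of them are less than $p$. Notice that
$b_{i+1}=g^{a_i}b_i$ for all $i$.

Now we build a second closed sequence from the first one.
For $x\in I$ regard $P_i$ and $P'_i$ as elements of $I$, and define $Q_i,Q'_i\in I$ by
\begin{equation}\label{def:Q}
    f(Q_i)=f(P_i)+b_i\,,\qquad f(Q'_i)=f(P'_i)+b_i\,.
\end{equation}
Call $x$ {\it admissible} if for all $i$ the following holds:
\begin{itemize}
\item $P_i$ and $P'_i$ are defined and nonzero in $\F_p$;
\item the right--hand sides of \eqref{def:Q} are at most $p-1$;
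\item the integers $P'_i+a_i$ and $Q'_i+a_i$ belong to $I$.
\end{itemize}
Each of the $24$ functions $P_i,P'_i,Q_i,Q'_i$ of $x$ is injective where it is defined.
Hence all but $O_g(1)$ elements of $I$ are admissible.
For admissible $x$ we have $P_{i+1}=P'_i+a_i$ in $\Z$, and \eqref{f:rule1} gives
\[
    f(Q_{i+1})=f(P_{i+1})+b_{i+1}\equiv g^{a_i}\bigl(f(P'_i)+b_i\bigr)
    =g^{a_i}f(Q'_i)\equiv f(Q'_i+a_i)\,.
\]
Since $f$ is injective, we conclude that
\begin{equation}\label{f:Q_shift}
    Q_{i+1}=Q'_i+a_i\qquad(1\le i\le6)\,.
\end{equation}

Call an admissible $x$ {\it good} if all $24$ points $P_i,P'_i,Q_i,Q'_i$ lie in $E_4$.
By injectivity, at most $24(p-1-N_g(4))$ admissible elements are not good.
We shall prove that there are only $O_g(1)$ good elements. This gives
\[
    p-O_g(1)\le 24\,(p-1-N_g(4))\,,
\]
which is the statement of the theorem.

Let $x$ be good. From \eqref{def:Q} and \eqref{f:rule1} we get
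\[
    f^2(Q_i)\equiv\la_i f^2(P_i)\,,\qquad f^2(Q'_i)\equiv\la_i f^2(P'_i)\,.
\]
Lemma \ref{l:inversion} applies to the pair $P_i,P'_i$, and so
\[
    2\bigl(f^2(Q'_i)-f^2(Q_i)\bigr)\equiv\pm\la_i\,.
\]
By Lemma \ref{l:power}, the pair $Q_i,Q'_i$ satisfies an equation of form
\eqref{f:power} with some parameters $n_i,l_i,\eps_i$, where
$\bigl||n_i|-\la_i/2\bigr|\le1$.
There are $O_g(1)$ choices for all these parameters.
For $i\neq4$ we have $\la_i\le\la_6$. Moreover, $\la_4\ge\la_6^2$ and $\la_6\ge 2^{32}$.
Hence $|n_4|>\sum_{i\neq4}|n_i|$, and in particular
\begin{equation}\label{f:sum_n}
    n_1+\dots+n_6\neq0\,.
\end{equation}

Fix the parameters. Consider the six equations \eqref{f:power}, together with the six
equations \eqref{f:Q_shift}, as a system in twelve unknowns
$Q_i,Q'_i\in\overline{\F}_p^{\,*}$.
We claim that it has finitely many solutions.
If not, then the set of solutions contains an irreducible curve.
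The unknowns are nonzero rational functions on its smooth projective model, and not
all of them are constant.
For such a function $F$ let $\deg F$ be the degree of its divisor of poles.
Then $\deg(F+c)=\deg F$ and $\deg(cF^m)=|m|\deg F$ for constants $c\neq0$ and
integers $m$. Thus \eqref{f:power} and \eqref{f:Q_shift} imply
\[
    \deg Q_{i+1}=\deg Q'_i=g^{n_i}\deg Q_i\qquad(1\le i\le 6)\,.
\]
Going once around the hexagon, we find that
$\deg Q_1=g^{n_1+\dots+n_6}\deg Q_1$.
By \eqref{f:sum_n} this forces $\deg Q_1=0$. Then all twelve functions have degree
zero and are constant, which is a contradiction.

So every solution of the system is isolated. After clearing denominators, the equations
have degrees $O_g(1)$, and B\'ezout's inequality shows that there are $O_g(1)$
solutions. Finally, $Q_1$ determines $x$. Summing over the choices of the parameters,
we see that there are $O_g(1)$ good elements.
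\hfill$\Box$

\begin{remark}
    The proof needs periodic points $P$ for which $g/P$ is periodic as well.
    A set of density less than $1/2$ need not contain such a pair, so this argument
    by itself cannot give $N_g(4)=o(p)$.
\end{remark}

\section{Applications}
\label{sec:applications}

Our first application separates the true exponential map from the locally exponential
permutations of \cite{HJ} and \cite{KKR}.

\begin{corollary}
    Let $g\ge2$ be an integer, let $p\nmid g$, and let $\sigma$ be a permutation of
    $I$ whose order divides four. Then $\sigma(x)\neq f(x)$ for at least
    $p/96-O_g(1)$ elements $x\in I$.
\end{corollary}
\begin{proof}
Let $D$ be the set where $\sigma$ and $f$ differ.
If none of $x,\sigma(x),\sigma^2(x),\sigma^3(x)$ lies in $D$, then
$f^4(x)=\sigma^4(x)=x$. Hence $N_g(4)\ge p-1-4|D|$, and it remains to apply
Theorem \ref{t:four}.
\end{proof}

The second application concerns the self--power map. The link between the congruence
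$x^x\equiv y^y$ and cycles of length two is due to Holden and Moree, see \cite{HM}.
We need a version of it that allows $x$, $y$ and $p-1$ to have a common factor.

\bigskip

\noindent{\bf Proof of Theorem \ref{t:self}.}
Fix a primitive root $\gamma$ and a divisor $d$ of $p-1$, and put $m=(p-1)/d$.
We count the solutions of $x^x\equiv y^y$ with $\gcd(x,y,p-1)=d$.
Write $x=dx_1$, $y=dy_1$, and let $x\equiv\gamma^\alpha$, $y\equiv\gamma^\beta$.
Then $\gcd(x_1,y_1,m)=1$ and $x_1\alpha\equiv y_1\beta\pmod m$.
Choose integers $A,B$ with $Ax_1+By_1\equiv1\pmod m$, and define $s\in\{0,\dots,m-1\}$
by $s\equiv A\beta+B\alpha\pmod m$. Then
\begin{equation}\label{f:s}
    sx_1\equiv\beta\pmod m\,,\qquad sy_1\equiv\alpha\pmod m\,.
\end{equation}
With $g=\gamma^s$ these congruences become
\begin{equation}\label{f:twisted}
    g^x\equiv y^d\,,\qquad g^y\equiv x^d\,.
\end{equation}

Fix $s$. Let $\mathcal{X}_s$ be the set of multiples $x\in I$ of $d$ for which
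\eqref{f:twisted} holds with some multiple $y\in I$ of $d$, and choose one such $y$ for
each $x$. Take distinct $x,x'\in\mathcal{X}_s$, let $y,y'$ be the chosen partners, and
put $a=x'-x$ and $\la=y'/y\in\F_p^*$.
There are at most $2m$ possible values of $a$. For each of them there are at most $d$
possible values of $\la$, because $\la^d\equiv g^a$.

Fix $a$ and $\la$, and define
\[
    \G=\G\bigl(\Lambda_\la\cap(d\Z)^2\bigr)\,,\qquad
    \widetilde\G=\{(X,X')\in\F_p^*\times\F_p^* ~:~ (X^d,(X')^d)\in\G\}\,.
\]
Both coordinates of every element of $\G$ are $d$th powers, so
$|\widetilde\G|=d^2|\G|$. By Lemma \ref{l:doubling},
\[
    |\widetilde\G|\ll d^2p\,,\qquad
    |\widetilde\G\widetilde\G|\le d^2|\G\G|\le16|\widetilde\G|\,.
\]
By \eqref{f:twisted} the point $(x,x')$ belongs to $\widetilde\G$, and it lies on the
line $X'-X=a$. Applying the first part of Proposition \ref{p:counting} and summing over
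$a$ and $\la$, we obtain
\[
    |\mathcal{X}_s|(|\mathcal{X}_s|-1)\ll md\,\bigl((d^2p)^{1/3}+d^2\bigr)\,,
    \qquad\mbox{and so}\qquad
    |\mathcal{X}_s|\ll p^{2/3}d^{1/3}+p^{1/2}d\,.
\]

For given $s$ and $x$, the second congruence in \eqref{f:s} has at most $\gcd(s,m)$
solutions $y_1\in[1,m]$. Since $\sum_{s=0}^{m-1}\gcd(s,m)\le m\tau(m)$, it follows that
\[
    M(p)\ll\sum_{d\mid p-1}\frac{p}{d}\,\tau(p-1)\bigl(p^{2/3}d^{1/3}+p^{1/2}d\bigr)
    \ll \tau(p-1)^2\,p^{5/3}=p^{5/3+o(1)}\,.
\]
Finally, the square of the number of solutions of $x^x\equiv a$ is at most $M(p)$.
This gives the second statement.
\hfill$\Box$

\end{document}
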